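\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\BFF}{\mathtt{BFF}}
\newcommand{\PV}{\mathrm{PV}^{\omega}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\word}{\sy{word}}
\newcommand{\nil}{[\,]}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\enc}[1]{\underline{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\cost}{\mathsf{cost}}
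\newcommand{\coststar}{\mathsf{cost}^{\star}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ans}{\operatorname{ans}}
\newcommand{\To}{\Rightarrow}
\newcommand{\trunc}{{\upharpoonright}}

\title{Characterizing the Basic Feasible Functionals of All Finite Types\\
Through Higher-Order Rewriting and Tuple Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The basic feasible functionals ($\BFF$) extend polynomial time to all finite types. Baillot, Dal~Lago, Kop and Vale proved that, at order two, they are the functionals computed by term rewriting systems with a polynomially bounded cost--size interpretation. They left orders three and above open. We give such a characterization at every finite type, with no continuity, boundedness or feasibility assumption on the inputs. Their theorem is a special case. The new requirement is that the symbols of a closure passed to an oracle have polynomial interpretations with a subterm property. We also prove that the direct generalization, without this property, is false: there is a third-order functional outside $\BFF$ computed by a system in which every cost and every size is a polynomial.
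\end{abstract}

\section{Introduction}

Implicit computational complexity describes complexity classes by conditions on programs. In term rewriting, a standard condition is the existence of an interpretation that decreases along reductions and is bounded by a polynomial.

For programs that take functions as inputs, the reference class is that of the basic feasible functionals. It is defined at every finite type by the calculus $\PV$ of Cook and Urquhart~\cite{CU93,CK90}. At order two, Kapron and Cook~\cite{KC96} showed that it is given by oracle Turing machines with second-order polynomial running time. Using this theorem, Baillot, Dal~Lago, Kop and Vale~\cite{BDKV25} characterized the order-two class $\BFF_2$ by finite orthogonal simply typed term rewriting systems (STRSs) with a polynomially bounded cost--size interpretation. Their conclusion proposes the extension to order three and above.

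Two difficulties appear there. First, an input of order two need not have a finite length, since it may be unbounded on the $0/1$-valued functions. Second, such an input is applied to functions built by the program, and these may call the inputs again. This paper deals with both and obtains a characterization at all orders.

\paragraph{Contributions}
\begin{itemize}
\item We define computation by an STRS with oracles of any finite type. The oracles may receive closures of unbounded size and depth.
\item We prove that, at every finite type, $\BFF$ consists exactly of the functionals computed by finite orthogonal STRSs with a polynomially bounded interpretation (Theorem~\ref{thm:main}). Apart from the cost of the main symbol, only symbols that can occur in oracle queries are constrained. The result holds over the full type hierarchy, over the continuous functionals, and over every other extensional model of $\PV$ on the binary words.
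\item We obtain a stronger form of completeness. Every size domain can be taken to be $(\Nat,\geq)$, and every cost and size function to be a polynomial with natural coefficients. The construction of~\cite{BDKV25} uses subtraction and a reversed order on $\Nat$.
\item We show that our subterm condition cannot be omitted at order three (Theorem~\ref{thm:sep}). The same example shows that the Kapron--Cook theorem fails for the evident notion of length of an order-two input.
\end{itemize}

\paragraph{Related Work}
The closest work is~\cite{BDKV25}, whose format of rules and conditions on words we keep. That paper reports a call-by-value variant with auxiliary symbols of any order~\cite[Chapter~6]{Val24}, where the computed functional still has order two. Higher-order interpretations go back to Gandy~\cite{Gan80} and van de Pol~\cite{Pol96}, and their tuple and cost--size forms are due to Kop and Vale~\cite{KV21,KV23}. Baillot and Dal~Lago~\cite{BD16} use higher-order polynomials to capture first-order polynomial time. Hainry and P\'echoux~\cite{HP20} treat every order but, as noted in~\cite{BDKV25}, restrict the functional arguments to feasible ones.

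Outside rewriting, $\BFF$ has been characterized at all types by loop programs~\cite{CK90} and by Seth's machines~\cite{Set95}. Our oracle mechanism adapts Kleene's scheme S8~\cite{Kle59}, and the reduction to a bounded nesting of machines is in the spirit of Seth's model.

It is known that some intuitively feasible functionals of order three lie outside $\BFF$~\cite{Roy,IKR02,Fer17}. The standard example returns $2^x$ when its input distinguishes the characteristic function of $\{2^x\}$ from the zero function. Its output can be exponentially long on a $0/1$-valued input. The example given here is of a different kind, since its cost and size are polynomial in the lengths of its inputs.

\paragraph{Outline of the Paper}
Section~\ref{sec:prelim} fixes the background, and Section~\ref{sec:int} defines interpretations at all types. The main theorem is stated in Section~\ref{sec:main}. Its two directions are proved in Sections~\ref{sec:sound} and~\ref{sec:complete}. Section~\ref{sec:sep} contains the counterexample.

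\paragraph{Technical Overview}
For soundness, we interpret the oracles of all types by a single family of functionals, which depends on a function $g:\Nat\to\Nat$ and a number $n$. The function $g$ has to bound only the finitely many answers received in a given reduction, so the inputs need no length. Under this interpretation each closure gives a \emph{second-order} polynomial in $g$ and $n$. We attach two numbers to it, a degree and a weight.

The degree drops strictly when we pass from a computation to a closure that it hands to an oracle (Lemma~\ref{lem:descent}). Hence oracle calls nest to a bounded depth. The weight bounds the syntactic size of the closure and, together with the degree, provides a clock for running it. Each level of nesting can therefore be simulated by an ordinary polynomial-time oracle machine. The Kapron--Cook theorem turns these machines into $\PV$-terms, which we combine by induction on the degree.

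For completeness, we compile $\PV$-terms directly into rules. The counterexample iterates an order-two input on the bit function of its previous output. An incompressibility argument shows that each $\PV$-term can follow only boundedly many of these iterations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-Order Rewriting}

We use the systems of~\cite{BDKV25}, with no restriction on the order. A simple type has the form $\sigma_1\To\cdots\To\sigma_k\To\iota$, where $\iota$ is a base type. Its \emph{arity} is $k$, and it is \emph{functional} if $k\geq1$. Its \emph{order} is $0$ if $k=0$, and $1+\max_i\ord(\sigma_i)$ otherwise.

Terms are built by application from typed variables and the typed symbols of a signature $\Sigma$. The subterms of $s\,t$ are the term itself and the subterms of $s$ and $t$. For a ground term $s$, the number of symbol occurrences is written $|s|$.

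A \emph{rule} $\ell\to r$ consists of two terms of the same base type, where $\ell=\sy f\,\ell_1\cdots\ell_k$ with $\sy f\in\Sigma$, and every variable of $r$ occurs in $\ell$. An \emph{STRS} $(\Sigma,\R)$ is a signature with a set of rules. It is \emph{orthogonal} if no variable occurs twice in a left-hand side, and left-hand sides of distinct rules have no common instance. A \emph{constructor} is a symbol of $\Sigma$ that heads no left-hand side.

Let $W=\{0,1\}^*$. Our systems always have constructors $\sy o,\sy i:\sy{bit}$, $\nil:\word$ and $(\cons):\sy{bit}\To\word\To\word$. The list encoding $w\in W$ is written $\enc w$.

To add oracles, we extend the signature by fresh symbols and designate some ground terms of type $\word$, headed by these symbols, as \emph{queries}. A \emph{redex} is an instance of a left-hand side of $\R$, or a query. A term is \emph{normal} if it contains no redex. The proper subterms of a query will always be normal.

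An \emph{answer set} $\Or$ is a set of rules $q\to\enc w$, with at most one rule for each query $q$. Innermost reduction is given by $C[\ell\gamma]\to_{\Or}C[r\gamma]$, where $\ell\to r$ is in $\R\cup\Or$ and all proper subterms of $\ell\gamma$ are normal. Note that a query is a redex whether or not it has an answer. Thus $\to_\Or$ grows with $\Or$.

\begin{lemma}\label{lem:confl}
If $\R$ is orthogonal, then $\to_\Or$ is confluent. If moreover $s\to_\Or^*\enc w$ and $s\to_\Or^*t$, then $t\to_\Or^*\enc w$ and every query in $t$ has a rule in $\Or$.
\end{lemma}

\begin{proof}
Two different steps from one term occur at disjoint positions, so they commute. This gives confluence, and $\enc w$ is normal. A query without a rule cannot be contracted and blocks all steps above it, so it persists in every reduct.
\end{proof}

\subsection{Basic Feasible Functionals}

A type is \emph{pure} if its only base type is $\word$. Let $u\trunc b$ be the prefix of $u$ of length $\min(|u|,|b|)$. For $\beta\in\{0,1\}$, put
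\[
\mathrm{rec}(h,a,b,\varepsilon)=a\trunc b,\qquad
\mathrm{rec}(h,a,b,\beta c)=h\bigl(\beta c,\mathrm{rec}(h,a,b,c)\bigr)\trunc b .
\]
A \emph{$\PV$-term} is a simply typed $\lambda$-term over the pure types, with constants for $\mathrm{rec}$ and for all polynomial-time functions $W^k\to W$, $k\geq0$.

This is equivalent to the definition in~\cite{CU93}. Indeed, Kapron and Steinberg~\cite[Section~2]{KS19} show that the original recursor can be replaced by the iterator $(\lambda t.\,\mathrm{lmin}(h(t),b))^{|c|}(\mathrm{lmin}(a,b))$, where $\mathrm{lmin}(t,b)$ is $t$ if $|t|<|b|$ and $b$ otherwise. This iterator is an instance of $\mathrm{rec}$. Conversely, $\mathrm{rec}$ is definable in the original calculus by Theorem~\ref{thm:KC} below.

\begin{definition}
A \textbf{type structure} $A$ assigns a set $A_\sigma$ to each pure type. We require that $A_\word=W$, that $A_{\sigma\To\tau}$ be a set of functions from $A_\sigma$ to $A_\tau$, and that every $\PV$-term have a value in $A$ under every assignment of its variables.

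A \textbf{functional} of type $\sigma_1\To\cdots\To\sigma_k\To\word$ over $A$ is any map $A_{\sigma_1}\times\cdots\times A_{\sigma_k}\to W$. It belongs to $\BFF$ if a closed $\PV$-term denotes it.
\end{definition}

We fix a type structure $A$ throughout. The main example is the full set-theoretic hierarchy.

The length of $f:W\to W$ is $|f|(m)=\max_{|y|\leq m}|f(y)|$. Second-order polynomials in $g$ and $n$ are built from numerals and $n$ by sums, products and applications of $g$.

\begin{theorem}[Kapron and Cook~\cite{KC96}, see also~\cite{CK90}]\label{thm:KC}
A map $\Phi:(W\to W)\times W\to W$ is denoted by a closed $\PV$-term if and only if some oracle Turing machine computes $\Phi(f,x)$, for all $f$ and $x$, in time bounded by a second-order polynomial in $|f|$ and $|x|$.
\end{theorem}

Our machines read every oracle answer in full, so it does not matter how a call is charged. In the $\eta$-long $\beta$-normal form of a term for $\Phi$, all variables except $f$ have type $\word$. Hence the same term denotes the restriction of $\Phi$ in $A$.

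\section{Cost--Size Interpretations}\label{sec:int}

\subsection{Interpreting Types and Terms}

An \emph{interpretation} chooses a nonempty quasi-ordered set $(\mathcal S_\iota,\sqsupseteq)$ of sizes for each base type. Write $X\Longrightarrow Y$ for the set of weakly monotonic functions, ordered pointwise, and order products componentwise. For $\sigma=\sigma_1\To\cdots\To\sigma_k\To\iota$, define
\[
E_\sigma=D_{\sigma_1}\Longrightarrow\cdots\Longrightarrow D_{\sigma_k}\Longrightarrow(\Nat\times\mathcal S_\iota),
\qquad
D_\sigma=\begin{cases}\mathcal S_\iota&\text{if }k=0,\\ E_\sigma&\text{if }k\geq1.\end{cases}
\]
The two components of $d\in E_\sigma$ are its \emph{cost} $d^\cc$ and its \emph{size} $d^\sz$. The interpretation also chooses $\J_{\sy f}\in E_\sigma$ for each symbol $\sy f:\sigma$.

A valuation $\alpha$ sends each variable $x:\sigma$ into $D_\sigma$. For $s:\sigma$ we define $\sem s\in E_\sigma$ by
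\[
\sem x=\begin{cases}(0,\alpha(x))&\text{for $x$ of base type},\\ \alpha(x)&\text{otherwise},\end{cases}
\qquad \sem{\sy f}=\J_{\sy f},\qquad \sem{s\,t}=\sem s(\val t).
\]
Here $\val t$ is $\sem t^\sz$ if $t$ has base type, and $\sem t$ otherwise. We write $\alpha$ as a subscript when needed.

Let $\cost(s)$ be the sum of $\sem t^\cc$ over all occurrences of base-type subterms $t$ in $s$. Let $\coststar(s)$ be the same sum restricted to those $t$ that are not normal.

\begin{definition}
An interpretation \textbf{orients} $\ell\to r$ if $\sem\ell^\cc>\cost(r)$ and $\sem\ell^\sz\sqsupseteq\sem r^\sz$ under every valuation.
\end{definition}

Pairing its cost and size functions turns any interpretation of~\cite{BDKV25} into one of ours. As in~\cite{KV21}, we additionally allow the size of a result to depend on the cost of a functional argument.

A type is \emph{numeric} if $\mathcal S_\iota=(\Nat,\geq)$ for all of its base types. A \emph{polynomial} is a simply typed $\lambda$-term with pairs over the base type $\Nat$, with constants for the numerals, $+$, $\cdot$ and $\max$. Polynomials are read in the hereditarily monotonic functionals, so a closed polynomial of the appropriate type denotes an element of $E_\sigma$ for numeric $\sigma$.

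By $\beta$-normalization, a polynomial of type $\Nat$ with free variables among $g:\Nat\to\Nat$ and $n:\Nat$ is equal to a \emph{basic polynomial}:
\[
Q::=k\mid n\mid Q+Q\mid Q\cdot Q\mid\max(Q,Q)\mid g(Q)\qquad(k\in\Nat).
\]

\subsection{The Compatibility Theorem}

The compatibility theorem of~\cite{BDKV25} carries over to these domains.

\begin{theorem}\label{thm:compat}
If $s\to_\Or t$ by an oriented rule, then $\val s\sqsupseteq\val t$ and $\coststar(s)>\coststar(t)$.
\end{theorem}

\begin{proof}
Consider first a root step $\ell\gamma\to r\gamma$, and put $\alpha'(x)=\val{x\gamma}_\alpha$. Induction on $u$ shows that $\val{u\gamma}_\alpha=\val u_{\alpha'}$, and that $\sem{u\gamma}_\alpha=\sem u_{\alpha'}$ unless $u$ is a variable of base type. This gives the size inequality.

The terms $x\gamma$, for $x$ in $\ell$, are normal. Every non-normal subterm occurrence in $r\gamma$ therefore comes from a non-variable subterm occurrence in $r$. Hence
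\[
\coststar(\ell\gamma)_\alpha=\sem\ell^\cc_{\alpha'}>\cost(r)_{\alpha'}\geq\coststar(r\gamma)_\alpha .
\]

Now let the step take place in a context. By monotonicity and induction on the context, $\sem u$ does not increase for any subterm $u$ that properly contains the redex. Such a $u$ was not normal before the step, so its contribution to $\coststar$ does not increase. Subterms disjoint from the redex are unchanged.
\end{proof}

\section{From Rewriting to $\BFF$ and Back, at All Types}\label{sec:main}

A \emph{program} is a finite orthogonal STRS $(\Sigma,\R)$, together with a main symbol $\sy F\in\Sigma$ of pure functional type and a set $K\subseteq\Sigma$ of \emph{exported} symbols. The exported symbols are those allowed in closures passed to an oracle. Taking $K=\Sigma$ allows all symbols.

For each pure functional type $\sigma$ and each $a\in A_\sigma$, we add an \emph{oracle symbol} $\enc a:\sigma$. So $\enc a$ is now defined for inputs of every pure type.

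\begin{definition}
The \textbf{values} are generated as follows. Every encoded word is a value. If $v_1,\dots,v_p$ are values, with $p\geq0$, then $h\,v_1\cdots v_p$ is a value provided that
\begin{itemize}
\item it has functional type and $h$ is an oracle symbol or belongs to $K$; or
\item $h$ is a constructor that belongs to $K$.
\end{itemize}
A \textbf{query} is a term $h\,v_1\cdots v_k$ of type $\word$, where $h$ is an oracle symbol, each $v_i$ is a value, and each $v_i$ of type $\word$ is an encoded word.
\end{definition}

Values are normal. A \emph{closure} is a value of functional type.

Given an answer set $\Or$, a ground term $v$ of pure type \emph{represents} a functional $a$ if
\[
v\,\enc{b_1}\cdots\enc{b_k}\to_\Or^*\enc{a(b_1,\dots,b_k)}
\]
for all $b_1,\dots,b_k$ in $A$. Here $k\geq0$ is the arity of the type. Let $\Or'$ consist of all rules
\[
\enc a\,v_1\cdots v_k\to\enc{a(b_1,\dots,b_k)}
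\]
whose left-hand side is a query and in which each $v_i$ represents an element $b_i$ of $A$ under $\Or$.

By Lemma~\ref{lem:confl}, a term represents at most one functional, so $\Or'$ is an answer set. The map $\Or\mapsto\Or'$ is monotonic. Iterating it transfinitely from $\emptyset$ gives its least fixed point $\Or_\infty$, which is again an answer set. From now on, reduction and representation refer to $\Or_\infty$.

\begin{definition}
A program \textbf{computes} $\Psi$ if $\sy F$ represents $\Psi$.
\end{definition}

For an oracle $f:W\to W$, the resulting rules are $\enc f\,\enc w\to\enc{f(w)}$, as in~\cite{BDKV25}.

For numeric $\sigma$, the set $D_\sigma$ has a least element $0$. We collapse $d\in D_\sigma$ to a number by putting $\dn d=d$ at base types, and
\[
\dn d=d^\cc(0,\dots,0)+d^\sz(0,\dots,0)
\]
at functional types.

\begin{definition}\label{def:pb}
An interpretation of a program is \textbf{polynomially bounded} if it orients $\R$ and satisfies the following conditions.
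\begin{enumerate}
\item[(P1)] $\mathcal S_\word=(\Nat,\geq)$. The symbols $\sy o,\sy i,\nil,(\cons)$ have cost $0$, the sizes of $\sy o$ and $\sy i$ are natural numbers, and $\J^\sz_{\cons}=\lambda xy.\,x+y+c$ for some $c\geq1$.
\item[(P2)] $\J^\cc_{\sy F}$ is bounded pointwise by a closed polynomial.
\item[(P3)] Every $\sy f\in K$ has numeric type, and $\J_{\sy f}$ is denoted by a closed polynomial.
\item[(P4)] \emph{Subterm condition.} Let $\sy f\in K$ and $p\geq1$. If $\sy f\,x_1\cdots x_p$ has functional type, or if $\sy f$ is a constructor, then under every valuation
\[
\dn\val{\sy f\,x_1\cdots x_p}>\dn\val{x_1}+\cdots+\dn\val{x_p}.
\]
\end{enumerate}
\end{definition}

At order two, (P1) and (P2) are the conditions of~\cite{BDKV25}. There, queries contain only words, and (P1) makes the size of a word reflect its length. Conditions (P3) and (P4) play this role for closures. The latter is a version of the subterm property of quasi-interpretations~\cite{BMM11}.

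\begin{theorem}\label{thm:main}
Let $\sigma$ be any pure functional type, and let $\Psi$ be a functional of type $\sigma$ over any type structure. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Psi\in\BFF$.
\item[(ii)] $\Psi$ is computed by a program with a polynomially bounded interpretation.
\item[(iii)] $\Psi$ is computed by such a program in which $K=\Sigma$, every symbol has order at most $\max(2,\ord(\sigma))$, and every $\J_{\sy f}$ is a polynomial without $\max$.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii). The other two implications are Theorems~\ref{thm:sound} and~\ref{thm:complete}.

At order two one may take $K=\emptyset$, which makes (P3) and (P4) void. Thus (ii)$\Rightarrow$(i) contains the soundness theorem of~\cite{BDKV25}. The systems we build for (iii) at that order are second-order, and their sizes do not depend on costs. So we recover the completeness theorem of~\cite{BDKV25} as well.

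In rules, $\beta$ and $\beta'$ will range over the symbols $\sy o$ and $\sy i$. In all concrete interpretations every base type has size domain $(\Nat,\geq)$, and
\[
\J_{\sy o}=\J_{\sy i}=\J_{\nil}=(0,0),\qquad \J_{\cons}=\lambda xy.\,(0,x+y+1).
\]

\begin{example}
Let $K=\{\sy o,\sy i,\sy{pre}\}$ and consider the rules
\[
\sy{pre}\,b\,H\,z\to H\,(b\cons z),\qquad
\sy F\,G\,H\,\nil\to G\,H,\qquad
\sy F\,G\,H\,(\beta\cons y)\to\sy F\,G\,(\sy{pre}\,\beta\,H)\,y .
\]
They compute the third-order functional $(G,h,x)\mapsto G(\lambda z.\,h(xz))$ by passing to $G$ a closure of depth $|x|$. Put $H_x=\lambda z.\,(H^\cc(z+x)+x,\;H^\sz(z+x))$. Then $H_0=H$, $(H_1)_y=H_{y+1}$ and $\dn H_x\geq\dn H+x$. Hence
\[
\J_{\sy{pre}}=\lambda bH.\,H_{b+1},\qquad
\J_{\sy F}=\lambda GHx.\,\bigl(x+1+G^\cc(H_x),\;G^\sz(H_x)\bigr)
\]
is a polynomially bounded interpretation.
\end{example}

\section{Soundness}\label{sec:sound}

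Fix a program with a polynomially bounded interpretation. By (P1), there is a constant $\mu\geq1$ such that
\begin{equation}\label{eq:words}
\cost(\enc w)=0\quad\text{and}\quad |w|\leq\val{\enc w}\leq\mu(|w|+1)\qquad(w\in W).
\end{equation}
We first interpret the oracles, then bound their queries, and finally simulate reductions by $\PV$-terms.

\subsection{Interpreting the Oracles, Uniformly}

Call $g:\Nat\to\Nat$ \emph{admissible} if it is monotonic and $g(m)>m$ for all $m$. Given an admissible $g$ and $n\geq1$, we define $e_\sigma\in D_\sigma$ and $\|\cdot\|:D_\sigma\to\Nat$ by simultaneous recursion on pure types. This kind of recursion is familiar from~\cite{Gan80,Pol96}.

At type $\word$, put $e_\word=n$ and $\|d\|=d$. At a functional type $\sigma=\sigma_1\To\cdots\To\sigma_k\To\word$, put
\begin{align*}
e_\sigma^\cc(d_1,\dots,d_k)=e_\sigma^\sz(d_1,\dots,d_k)&=g\bigl(\|d_1\|+\cdots+\|d_k\|\bigr),\\
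\|d\|&=d^\cc(e_{\sigma_1},\dots,e_{\sigma_k})+d^\sz(e_{\sigma_1},\dots,e_{\sigma_k}).
\end{align*}
Both $e_\sigma$ and $\|\cdot\|$ are polynomials with free variables $g$ and $n$. In particular they are monotonic. Also $\|d\|\geq\dn d$.

We interpret \emph{every} oracle symbol of type $\sigma$ by $e_\sigma$, and mark the resulting interpretation by the subscript $g,n$. It still orients $\R$.

For a value $v$ of pure type, let
\[
N_v(g,n)=\|\val v_{g,n}\|.
\]
Encoded words are interpreted by numerals, and all other symbols of $v$ by polynomials, by (P3). So $N_v$ is a basic polynomial. For a query $q=h\,v_1\cdots v_k$, let $N_q=\sum_iN_{v_i}$. Then
\begin{equation}\label{eq:query}
\sem q^\cc_{g,n}=\sem q^\sz_{g,n}=g\bigl(N_q(g,n)\bigr).
\end{equation}

\begin{definition}
For $M\geq1$, let $g_M(m)=M(m+1)$. The \textbf{weight} of a basic polynomial $Q$ is $\wt(Q)=Q(g_1,1)$. Its \textbf{degree} $\deg(Q)$ is the least $d\in\Nat$ such that $Q(g_M,M)=O(M^d)$ as $M\to\infty$. For a query we write $\wt(q)=\wt(N_q)$.
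\end{definition}

Since $g_1$ is the least admissible function, $\wt(Q)\leq Q(g,n)$ for all admissible $g$ and $n\geq1$. Induction on $Q$ shows that $Q$ is identically zero if $\wt(Q)=0$, and that $Q(g_M,M)=\Theta(M^{\deg(Q)})$ otherwise.

The next lemma gives one bound for all polynomials of a given degree and weight. For any function $g:\Nat\to\Nat$, define
\[
B_j(g,n)=b_{j+1},\qquad\text{where } b_0=n\text{ and }b_{i+1}=g(b_i)^{j+1}.
\]
If $g\leq g'$ pointwise and at least one of the two is monotonic, then $B_j(g,n)\leq B_j(g',n)$.

\begin{lemma}\label{lem:major}
Let $g$ be admissible and $n\geq1$. If $\deg(Q)\leq j$ and $\wt(Q)\leq n$, then $Q(g,n)\leq B_j(g,n)$.
\end{lemma}

\begin{proof}
Put $r_i=g(b_i)$. The sequences $b_i$ and $r_i$ are nondecreasing, and $r_i\geq n$. We prove by induction on $Q$ that, if $d=\deg(Q)\leq j$ and $\wt(Q)\leq n$, then
\[
Q(g,n)\leq\wt(Q)\,r_d^{\,d}.
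\]
This implies $Q(g,n)\leq r_d^{\,j+1}=b_{d+1}\leq B_j(g,n)$.

The claim is clear for weight $0$, for numerals, and for $Q=n$. In a sum or a maximum, neither part has larger weight or degree than $Q$, and the weights combine by the same operation. In a product of nonzero factors, weights multiply and degrees add, so the induction hypothesis applies to both factors. In each of these cases the claim follows because $r_i$ is nondecreasing.

If $Q=g(Q')$, then $d\geq1$, $\deg(Q')=d-1$ and $\wt(Q')<\wt(Q)$. The induction hypothesis gives $Q'(g,n)\leq b_d$, and so $Q(g,n)\leq r_d$.
\end{proof}

\subsection{Bounding the Size and the Nesting of Queries}

The following lemma is the only place where (P4) is used.

\begin{lemma}\label{lem:size}
If $\kappa\geq2$ exceeds the arity of every symbol in a query $q$, then $|q|\leq\kappa(\wt(q)+1)$.
\end{lemma}

\begin{proof}
Use the interpretation with parameters $g_1$ and $1$. We show by induction that $|v|\leq\kappa\,\dn\val v+1$ for the values $v$ in $q$. For an encoded word this follows from~\eqref{eq:words}, and for a single symbol it is trivial.

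Let $v=h\,v_1\cdots v_p$ with $p\geq1$. Then $\dn\val v>\sum_i\dn\val{v_i}$. For $h\in K$ this is (P4). For an oracle symbol it follows from $g_1(m)>m$ and $\|d\|\geq\dn d$. Therefore
\[
|v|\leq1+p+\kappa(\dn\val v-1)\leq\kappa\,\dn\val v+1 .
\]
For $q=h\,v_1\cdots v_k$ we obtain $|q|\leq1+k+\kappa\sum_i\|\val{v_i}\|\leq\kappa(\wt(q)+1)$.
\end{proof}

\begin{definition}
Let $j\geq0$ and $n\geq1$. A ground term $t:\word$ is \textbf{$(j,n)$-bounded} if there is a basic polynomial $Q$ with $\deg(Q)\leq j$ and $\wt(Q)\leq n$ such that
\[
\coststar_{g,m}(t)\leq Q(g,m)\qquad\text{for all admissible $g$ and all $m\geq n$.}
\]
\end{definition}

For a tuple $\vec b$ of inputs, let $L(\vec b)$ be the sum of $\mu(|b_i|+1)$ over its entries of type $\word$. If $m\geq L(\vec b)$, then under the parameters $g,m$ each $\val{\enc{b_i}}$ is at most the element $e_{\sigma_i}$ of its type.

\begin{lemma}\label{lem:initial}
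There are $j_0\geq0$ and $n_0\geq1$ such that $\sy F\,\enc{a_1}\cdots\enc{a_k}$ is $(j_0,n_0+L(\vec a))$-bounded for all inputs $\vec a$.
\end{lemma}

\begin{proof}
Let $P$ be the polynomial from (P2). Then $Q=P(e_{\sigma_1},\dots,e_{\sigma_k})$ is a basic polynomial. The proper subterms of $\sy F\,\enc{a_1}\cdots\enc{a_k}$ are normal. So for $m\geq1+L(\vec a)$, its $\coststar_{g,m}$ is at most $\J^\cc_{\sy F}(e_{\sigma_1},\dots,e_{\sigma_k})\leq Q(g,m)$. Take $j_0=\deg(Q)$ and $n_0=\wt(Q)+1$.
\end{proof}

\begin{lemma}[Descent Lemma]\label{lem:descent}
Let $t$ be $(j,n)$-bounded, and suppose that $t\to^*C[q]$ for a query $q=h\,v_1\cdots v_k$. Then $j\geq1$. Moreover, if $v_i$ is functional of arity $p$, then for all inputs $\vec b$ and every $n'>\wt(q)+L(\vec b)$, the term $v_i\,\enc{b_1}\cdots\enc{b_p}$ is $(j-1,n')$-bounded.
\end{lemma}

\begin{proof}
The reduction uses finitely many oracle rules. Let $M\geq n$ be at least the size of each of their right-hand sides. By~\eqref{eq:words} and~\eqref{eq:query}, the interpretation with parameters $g_M,M$ orients these rules. Theorem~\ref{thm:compat} gives
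\[
M\bigl(N_q(g_M,M)+1\bigr)=\sem q^\cc_{g_M,M}
\leq\coststar_{g_M,M}(C[q])\leq\coststar_{g_M,M}(t)=O(M^j).
\]
Letting $M\to\infty$ shows that $j\geq1$ and $\deg(N_{v_i})\leq j-1$. Also $\wt(N_{v_i})\leq\wt(q)\leq n'$.

The proper subterms of $v_i\,\enc{b_1}\cdots\enc{b_p}$ are normal. Hence, for admissible $g$ and $m\geq n'$,
\[
\coststar_{g,m}(v_i\,\enc{b_1}\cdots\enc{b_p})
\leq\sem{v_i}^\cc_{g,m}\bigl(\val{\enc{b_1}},\dots,\val{\enc{b_p}}\bigr)\leq N_{v_i}(g,m).
\]
So $N_{v_i}$ is the required polynomial.
\end{proof}

The new bound depends on the weight of the query, but not on the oracle answers that led to it. This allows us to simulate a closure without knowing the history of its caller.

\subsection{Simulating One Level}

Let $\Gamma=(z_1,\dots,z_r)$ be a list of formal oracle symbols of pure functional types. We define $\Gamma$-terms, and their values, queries and interpretations, by using the $z_l$ as the oracle symbols.

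For $\vec a$ in $A$, let $t[\vec a]$ result from replacing each $z_l$ by $\enc{a_l}$. This changes neither interpretations nor weights. The rules of $\R$ are left-linear and contain no oracle symbols. So $t$ and $t[\vec a]$ have the same redex positions, and $\R$-steps commute with the replacement.

Fix $j$ and $\Gamma$, and let $\kappa\geq2$ exceed all arities in $\Sigma$ and $\Gamma$. We code a pair $(t,m)$, consisting of a ground $\Gamma$-term and a number, by a word of length $O(|t|+m)$ in which $m$ is written in unary. For $f:W\to W$, we write $f(q,m)$ for the value of $f$ on the code of $(q,m)$. The intended meaning is the answer to $q$, computed with budget $m$.

Following an idea of Kapron and Cook~\cite{KC96}, our machine computes its clock from the queries made so far. For a finite set $X$ of $\Gamma$-queries, put
\[
g_X(m)=m+\mu+\mu\cdot\max\bigl\{\,|f(q,m)| : q\in X,\ |q|\leq\kappa(m+1)\,\bigr\},
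\]
where $\max\emptyset=0$. This function need not be monotonic.

The machine $\mathcal M_{j,\Gamma}$ has oracle $f$ and input $(t,n)$, with $t$ a ground $\Gamma$-term of type $\word$ and $n\geq1$. It starts with $s=t$, $X=\emptyset$ and $i=0$, and repeats the following round.
\begin{enumerate}
\item If $s$ is an encoded word, output that word. If $s$ is any other normal term, abort.
\item Compute $B=B_j(g_X,n)$. If $i\geq B$, abort.
\item Choose an innermost redex $u$ of $s$. If $u$ is not a query, let $u'$ be its reduct. If $u$ is a query, abort when $|u|>\kappa(B+1)$; otherwise let $u'=\enc{f(u,B)}$ and add $u$ to $X$.
\item Replace every occurrence of $u$ in $s$ by $u'$, and increase $i$ by one.
\end{enumerate}
On aborting, or on malformed input, the machine outputs $\varepsilon$. It never evaluates an interpretation or a weight.

\begin{lemma}\label{lem:time}
For all oracles and inputs, $\mathcal M_{j,\Gamma}$ runs in second-order polynomial time.
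\end{lemma}

\begin{proof}
Choose $\kappa'$ such that the code of $(q,m)$ has length at most $\kappa'(m+1)$ whenever $|q|\leq\kappa(m+1)$. Every $g_X$ lies below the monotonic function
\[
\hat g(m)=m+\mu+\mu\,|f|(\kappa'(m+1)).
\]
So $B$, and every iterate used to compute it, is at most $T=B_j(\hat g,n)$. This is a second-order polynomial in $|f|$ and $n$. There are at most $T+1$ rounds, and $X$ has at most $T$ elements. Each round makes at most $(j+1)T+1$ oracle calls. Their arguments have length at most $\kappa'(T+1)$, and their answers have length at most $\hat g(T)$.

As in~\cite{AM10,BDKV25}, we use sharing. Store $s$ as a directed acyclic graph with one node per distinct subterm. After step~4, every subterm is either the image of an old subterm under the replacement, or a subterm of $u'$. For an $\R$-step we have $u'=r\gamma$, and the subterms of each $x\gamma$ are old subterms left unchanged. The graph therefore grows by at most a constant. For an oracle step it grows by $O(\hat g(T))$. It always has $O(|t|+T\hat g(T))$ nodes.

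Matching the fixed rules, recognizing values and queries, computing $|u|$ in binary, replacing $u$ and merging equal nodes all take time polynomial in the number of nodes. A query is unfolded only after its size has been checked. The output is no longer than the number of nodes.
\end{proof}

Suppose that $t[\vec a]\to^*\enc w$. Call a $\Gamma$-query $q$ \emph{reachable} if $q[\vec a]$ occurs in a reduct of $t[\vec a]$. By Lemma~\ref{lem:confl}, $\Or_\infty$ then contains a rule $q[\vec a]\to\enc{\ans(q)}$.

\begin{lemma}\label{lem:correct}
Let $t[\vec a]$ be $(j,n)$-bounded, with $t[\vec a]\to^*\enc w$. Suppose that $f(q,m)=\ans(q)$ for every reachable $q$ and every $m\geq\wt(q)$. Then $\mathcal M_{j,\Gamma}$, with oracle $f$ and input $(t,n)$, outputs $w$.
\end{lemma}

\begin{proof}
We maintain the following invariant. All queries in $X$ are reachable, and $t[\vec a]$ reduces to $s[\vec a]$ in at least $i$ steps, using only $\R$ and the rules $q[\vec a]\to\enc{\ans(q)}$ with $q\in X$. If $s$ is normal, then $s=\enc w$ by confluence. Suppose it is not, and put
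\[
g(m)=m+\mu+\mu\cdot\max\bigl\{\,|\ans(q)| : q\in X,\ \wt(q)\leq m\,\bigr\}.
\]
This function is admissible. By Lemma~\ref{lem:size} and the hypothesis on $f$, we have $g\leq g_X$. Hence $B_j(g,n)\leq B$.

For $q\in X$ we have $N_q(g,n)\geq\wt(q)$, and so $g(N_q(g,n))\geq\mu(|\ans(q)|+1)$. By~\eqref{eq:words} and~\eqref{eq:query}, the interpretation with parameters $g,n$ orients every rule used so far. Theorem~\ref{thm:compat} and Lemma~\ref{lem:major} give
\[
i+\coststar_{g,n}(s)\leq\coststar_{g,n}(t)\leq B_j(g,n)\leq B .
\]
Every redex has positive cost, so $i<B$ and step~2 does not abort.

If the chosen redex $u$ is a query, then it is reachable, and
\[
\wt(u)\leq N_u(g,n)\leq\sem u^\cc_{g,n}\leq\coststar_{g,n}(s)\leq B .
\]
By Lemma~\ref{lem:size}, step~3 does not abort, and by hypothesis $f(u,B)=\ans(u)$.

In either case, the occurrences of $u$ are disjoint innermost redexes. So step~4 performs at least one correct reduction step, and the invariant is preserved. The machine halts by Lemma~\ref{lem:time}, and therefore outputs $w$.
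\end{proof}

\subsection{Combining the Levels}

\begin{lemma}\label{lem:univ}
For all $j$ and $\Gamma$ there is a closed $\PV$-term $U_{j,\Gamma}$ such that $U_{j,\Gamma}(\vec a,(t,n))=w$ whenever $t[\vec a]$ is $(j,n)$-bounded and $t[\vec a]\to^*\enc w$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $\Gamma$ at once. By Lemma~\ref{lem:time} and Theorem~\ref{thm:KC}, some $\PV$-term $\Phi$ denotes the functional computed by $\mathcal M_{j,\Gamma}$. We put
\[
U_{j,\Gamma}=\lambda\vec Z\,x.\;\Phi(f_{\vec Z},x)
\]
for a term $f_{\vec Z}:\word\To\word$ that is to satisfy the hypothesis of Lemma~\ref{lem:correct} when $\vec Z=\vec a$. If $j=0$, no query is reachable, by Lemma~\ref{lem:descent}, and any term will do.

Let $j\geq1$. For a $\Gamma$-query $q=z_l\,v_1\cdots v_k$, define $f_{\vec Z}(q,m)=Z_l(V_1,\dots,V_k)$ as follows. If $v_i$ has type $\word$, then $V_i$ is the word it encodes. Otherwise
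\[
V_i=\lambda y_1\dots y_p.\;U_{j-1,\Gamma'}\Bigl(\vec Z,\vec Y,\bigl(v_i\,\tilde y_1\cdots\tilde y_p,\;m+1+L(\vec y)\bigr)\Bigr).
\]
Here $\vec Y$ lists the functional variables among $\vec y$, and $\Gamma'$ extends $\Gamma$ by one fresh symbol for each of them. The term $\tilde y$ is that symbol if $y$ is functional, and is $\enc y$ if $y$ is a word. On all other arguments $f_{\vec Z}$ returns $\varepsilon$.

The types involved depend only on $l$ and $i$. So this definition is a finite case distinction, in which all operations on codes take polynomial time. It is therefore given by a $\PV$-term.

Now let $\vec Z=\vec a$, let $q$ be reachable, and let $m\geq\wt(q)$. Since $\Or_\infty$ is a fixed point, each $v_i[\vec a]$ represents some $b_i$ in $A$, and $\ans(q)=a_l(b_1,\dots,b_k)$. We show that $V_i=b_i$. This is clear at type $\word$.

For functional $v_i$ and any inputs $\vec c$, the term $v_i[\vec a]\,\enc{c_1}\cdots\enc{c_p}$ reduces to $\enc{b_i(\vec c)}$. By Lemma~\ref{lem:descent}, it is $(j-1,m+1+L(\vec c))$-bounded. The induction hypothesis gives $V_i(\vec c)=b_i(\vec c)$. Thus $V_i=b_i$ and $f_{\vec a}(q,m)=\ans(q)$. Lemma~\ref{lem:correct} completes the proof.
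\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If a program with a polynomially bounded interpretation computes $\Psi$, then $\Psi\in\BFF$.
\end{theorem}

\begin{proof}
Let $\Gamma$ have one symbol for each functional argument of $\sy F$. With $\vec Y$ and $\tilde y$ as above, Lemmas~\ref{lem:initial} and~\ref{lem:univ} show that $\Psi$ is denoted by
\[
\lambda y_1\dots y_k.\;U_{j_0,\Gamma}\Bigl(\vec Y,\bigl(\sy F\,\tilde y_1\cdots\tilde y_k,\;n_0+L(\vec y)\bigr)\Bigr).\qedhere
\]
\end{proof}

\section{Completeness}\label{sec:complete}

We first implement a finite set of constants, and then remove abstractions by lambda lifting~\cite{Joh85}. Throughout this section $K=\Sigma$.

\subsection{Encoding the Constants as Rules}

Consider the following orthogonal rules.
\begin{align*}
\sy{tl}\,\nil&\to\nil & \sy{tl}\,(\beta\cons y)&\to y\\
\sy{case}\,\nil\,u\,v\,w&\to u & \sy{case}\,(\sy o\cons y)\,u\,v\,w&\to v\\
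&& \sy{case}\,(\sy i\cons y)\,u\,v\,w&\to w\\
\sy{cat}\,\nil\,z&\to z & \sy{cat}\,(\beta\cons y)\,z&\to\beta\cons(\sy{cat}\,y\,z)\\
\sy{mul}\,\nil\,z&\to\nil & \sy{mul}\,(\beta\cons y)\,z&\to\sy{cat}\,z\,(\sy{mul}\,y\,z)\\
\sy{cut}\,\nil\,u&\to\nil & \sy{cut}\,(\beta\cons b)\,\nil&\to\nil\\
&& \sy{cut}\,(\beta\cons b)\,(\beta'\cons u)&\to\beta'\cons(\sy{cut}\,b\,u)\\
\sy{rec}\,H\,a\,b\,\nil&\to\sy{cut}\,b\,a &
\sy{rec}\,H\,a\,b\,(\beta\cons c)&\to\sy{cut}\,b\,\bigl(H\,(\beta\cons c)\,(\sy{rec}\,H\,a\,b\,c)\bigr)
\end{align*}
The \emph{basis} consists of the six functions defined by these equations, the empty word, and the two successors $w\mapsto0w$ and $w\mapsto1w$. The successors are implemented by the values $(\cons)\,\sy o$ and $(\cons)\,\sy i$.

The basis defines every polynomial-time function. Indeed, by Cobham's theorem~\cite{Cob65}, these functions are generated from $\varepsilon$, projections, successors and $\mathrm{mul}$ by composition and bounded recursion on notation. Such a recursion is an instance of $\mathrm{rec}$. Its step function is selected with $\mathrm{case}$ and $\mathrm{tl}$, and $b$ is a word of sufficient polynomial length built with $\mathrm{cat}$ and $\mathrm{mul}$.

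We interpret the symbols as follows.
\begin{gather*}
\J_{\sy{tl}}=\lambda y.\,(1,\;y),\qquad
\J_{\sy{case}}=\lambda yuvw.\,(y+1,\;u+v+w),\qquad
\J_{\sy{cut}}=\lambda bu.\,(b+1,\;b),\\
\J_{\sy{cat}}=\lambda yz.\,(y+1,\;y+z),\qquad
\J_{\sy{mul}}=\lambda yz.\,(y(z+2)+1,\;yz),\\
\J_{\sy{rec}}=\lambda Habc.\,\bigl((c+1)(H^\cc(c,b)+b+2)+\dn H+a,\;\;b\bigr).
\end{gather*}
These are polynomials without $\max$. The size inequalities are immediate, and so are the cost inequalities except for two rules. For the recursive rule of $\sy{mul}$ we have
\[
(y+1)(z+2)+1>(z+1)+y(z+2)+1 .
\]
For the recursive rule of $\sy{rec}$, after cancelling $\dn H+a$, we need
\[
(c+2)\bigl(H^\cc(c+1,b)+b+2\bigr)>(b+1)+H^\cc(c+1,b)+(c+1)\bigl(H^\cc(c,b)+b+2\bigr).
\]
This holds because $H^\cc$ is monotonic.

The constructor $(\cons)$ satisfies (P4). For a non-constructor $\sy f$ of arity $k$, (P4) follows, by setting the missing arguments to $0$, from
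\begin{equation}\label{eq:P4}
\J^\cc_{\sy f}(d_1,\dots,d_k)+\J^\sz_{\sy f}(d_1,\dots,d_k)>\dn d_1+\cdots+\dn d_{k-1}.
\end{equation}
Each of the six symbols satisfies~\eqref{eq:P4}.

\subsection{Encoding Abstractions as Closures}

Let $\Psi\in\BFF$ have type $\sigma$. Choose a closed $\eta$-long $\beta$-normal term $M_\Psi$ over the basis that denotes $\Psi$. An $\eta$-long normal term has the form
\[
M=\lambda\vec x.\;\xi\,M_1\cdots M_m,
\]
where $\xi$ is a variable or a constant, the body has type $\word$, and the $M_i$ are again of this form.

We translate such terms recursively. Let $\xi^\circ$ be $\xi$ for a variable, and the implementing term for a constant. Put $r_M=\xi^\circ\,M_1^\circ\cdots M_m^\circ$. If $\vec x$ is empty, let $M^\circ=r_M$. Otherwise let $\vec y$ list the free variables of $M$, and let $M^\circ=\sy h_M\,\vec y$ for a fresh symbol $\sy h_M$. Its rule and interpretation are
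\[
\sy h_M\,\vec y\,\vec x\to r_M,\qquad
\J_{\sy h_M}=\lambda\vec y\,\vec x.\,\Bigl(1+\cost(r_M)+\sum_{u\in\vec y,\vec x}\dn u,\;\;\sem{r_M}^\sz\Bigr).
\]
Only symbols interpreted earlier occur in $r_M$. So $\J_{\sy h_M}$ is a polynomial without $\max$. It orients the new rule and satisfies~\eqref{eq:P4}.

With $\sy F=\sy h_{M_\Psi}$, we obtain a program with a polynomially bounded interpretation. Since $M_\Psi$ is normal and its constants have order at most two, all of its variables have order below $\ord(\sigma)$. Hence every $\sy h_M$ has order at most $\ord(\sigma)$.

\begin{theorem}[Completeness]\label{thm:complete}
Every $\Psi\in\BFF$ is computed by a program as in Theorem~\ref{thm:main}(iii).
\end{theorem}

\begin{proof}
It remains to show that the program above computes $\Psi$. Define a relation $t\triangleright a$ between ground terms of pure type and elements of $A$. At type $\word$, it means $t\to^*\enc a$. At a functional type, it means that $t$ reduces to a value and that $t\,u\triangleright a(b)$ whenever $u\triangleright b$.

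By confluence and induction on types, $\triangleright$ is invariant under reduction and expansion of the term. Since $K=\Sigma$, a value applied to values is again a value as long as its type is functional. Thus, for a value $v$ of arity $k$,
\begin{equation}\label{eq:rel}
v\triangleright a\quad\text{iff}\quad v\,u_1\cdots u_k\to^*\enc{a(b_1,\dots,b_k)}\ \text{ for all values }u_i\triangleright b_i .
\end{equation}

We show by induction on types that $\enc a\triangleright a$, and that $t\triangleright a$ implies that $t$ represents $a$. The second statement follows from the first at the argument types. The first is trivial for words. At a functional type, take values $u_i\triangleright b_i$. Those of type $\word$ are normal, hence encoded words, so $\enc a\,u_1\cdots u_k$ is a query. By induction its arguments represent the $b_i$. So $\Or_\infty$ rewrites it to $\enc{a(\vec b)}$, and~\eqref{eq:rel} applies.

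Each constant of the basis is related to its implementation, by~\eqref{eq:rel} and induction on the word on which its rules recurse.

Finally, let $\gamma$ map variables to values and let $\rho$ map them into $A$, with $\gamma(y)\triangleright\rho(y)$ for all $y$. We show by induction on $M$ that $M^\circ\gamma$ is related to the value of $M$ under $\rho$. If $\vec x$ is empty, this holds because $\triangleright$ is closed under application. Otherwise $M^\circ\gamma$ is a value. For values $\vec u\triangleright\vec b$, the term $(M^\circ\gamma)\,\vec u$ rewrites to $r_M\gamma[\vec x:=\vec u]$. The same argument applies to this term, and~\eqref{eq:rel} concludes.

In particular $\sy F\triangleright\Psi$, so $\sy F$ represents $\Psi$.
\end{proof}

\section{The Subterm Condition Cannot Be Dropped}\label{sec:sep}

At order two, (P1) and (P2) suffice for soundness. We now show that at order three they do not, even if all symbols have polynomial interpretations.

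\begin{theorem}\label{thm:sep}
Over every type structure there is a functional $\Psi\notin\BFF$ of order three that is computed by a program with $K=\Sigma$, whose rules are oriented by an interpretation satisfying (P1)--(P3). Condition (P4) fails for just one symbol.
\end{theorem}

Number the words by $\pi(\varepsilon)=0$, $\pi(0y)=2\pi(y)+1$ and $\pi(1y)=2\pi(y)+2$. The words of length below $N$ receive exactly the numbers $0,\dots,2^N-2$. For $a=a_0\cdots a_{m-1}\in W$, let $\hat a(y)$ be the letter $a_{\pi(y)}$ if $\pi(y)<m$, and $\varepsilon$ otherwise. The function $\hat a$ is computable in polynomial time, so it lies in $A$.

For $G$ of type $(\word\To\word)\To\word$, define
\[
\Psi(G,\varepsilon)=\varepsilon,\qquad \Psi(G,\beta x)=G\bigl(\widehat{\Psi(G,x)}\bigr).
\]

\subsection{A Polynomial Interpretation}

We store words in Braun trees (see~\cite{Oka97}), built from constructors $\sy{leaf}$ and $\sy{node}$.
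\begin{align*}
\sy{ins}\,x\,\sy{leaf}&\to\sy{node}\,x\,\sy{leaf}\,\sy{leaf} &
\sy{ins}\,x\,(\sy{node}\,x'\,l\,r)&\to\sy{node}\,x\,(\sy{ins}\,x'\,r)\,l\\
\sy{mk}\,\nil&\to\sy{leaf} & \sy{mk}\,(\beta\cons y)&\to\sy{ins}\,\beta\,(\sy{mk}\,y)\\
\sy{get}\,\sy{leaf}\,y&\to\nil & \sy{get}\,(\sy{node}\,x\,l\,r)\,(\sy o\cons y)&\to\sy{get}\,l\,y\\
\sy{get}\,(\sy{node}\,\beta\,l\,r)\,\nil&\to\beta\cons\nil & \sy{get}\,(\sy{node}\,x\,l\,r)\,(\sy i\cons y)&\to\sy{get}\,r\,y\\
\sy F\,G\,\nil&\to\nil & \sy F\,G\,(\beta\cons y)&\to G\,\bigl(\sy{get}\,(\sy{mk}\,(\sy F\,G\,y))\bigr)
\end{align*}
Identify letters with their symbols. Let $T(\varepsilon)=\sy{leaf}$, and for nonempty $a$ let
\[
T(a)=\sy{node}\;a_0\;T(a_1a_3\cdots)\;T(a_2a_4\cdots).
\]
Induction on $|a|$ shows that $\sy{ins}\,\beta\,T(a)\to^*T(\beta a)$, that $\sy{mk}\,\enc a\to^*T(a)$, and that the value $\sy{get}\,T(a)$ represents $\hat a$. Hence the program computes $\Psi$.

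Put $\delta=\lambda y.\,(y+1,1)$ and $C_G=G^\cc(\delta)+(G^\sz(\delta)+1)^2+1$, and define
\begin{align*}
\J_{\sy{leaf}}&=(0,0), & \J_{\sy{node}}&=\lambda xlr.\,(0,\;x+l+r+1),\\
\J_{\sy{ins}}&=\lambda xt.\,(t+1,\;x+t+1), & \J_{\sy{mk}}&=\lambda y.\,((y+1)^2,\;y),\\
\J_{\sy{get}}&=\lambda t.\,\delta, & \J_{\sy F}&=\lambda Gx.\,\bigl((x+1)\,C_G,\;G^\sz(\delta)\bigr).
\end{align*}
In the last rule both sides have size $G^\sz(\delta)$, and the cost inequality is
\[
(y+2)\,C_G>G^\cc(\delta)+(G^\sz(\delta)+1)^2+(y+1)\,C_G .
\]
For the recursive rule of $\sy{mk}$ it is $(y+2)^2>(y+1)+(y+1)^2$. The remaining inequalities are immediate, as are (P1)--(P3). Condition (P4) fails only for $\sy{get}$, since $\dn\val{\sy{get}\,t}=2$ for every $t$.

The example does not rely on sizes depending on costs. The same inequalities hold if $G^\sz$ receives only the size component $\lambda y.\,1$ of $\delta$, as it would in the format of~\cite{KV23,BDKV25}.

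\subsection{The Lower Bound}

We use the incompressibility method~\cite{LV}. Let $\mathrm{KC}(u\mid v)$ be the length of a shortest program that prints $u$ from $v$ on a fixed universal machine. By counting, for all $v$ and $m$ there is a word $u$ of length $m$ with $\mathrm{KC}(u\mid v)\geq m$.

For $N\geq2$, let $k_N$ be the largest integer with $N^{k_N}<2^N$. Then $k_N<N$ and $k_N\to\infty$. Choose $u_0=\varepsilon$ and words $u_1,\dots,u_{k_N}$, depending on $N$, such that
\begin{equation}\label{eq:KC}
|u_i|=N^i,\qquad \mathrm{KC}(u_i\mid N,u_0,\dots,u_{i-1})\geq N^i\qquad(1\leq i\leq k_N).
\end{equation}

The \emph{table} of $f:W\to W$ is its restriction to words of length below $N$. Since $|u_i|<2^N$, the table of $\hat u_i$ determines $u_i$. Define
\[
G_N(f)=\begin{cases}u_{i+1}&\text{if $i<k_N$ and $f$ has the same table as $\hat u_i$,}\\ \varepsilon&\text{if there is no such $i$.}\end{cases}
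\]
This functional reads finitely many fixed values of $f$ and consults a finite list. It is therefore $\PV$-definable and lies in $A$. By construction,
\begin{equation}\label{eq:growth}
|\Psi(G_N,1^{k_N})|=|u_{k_N}|=N^{k_N}.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $M:\word$ be an $\eta$-long $\beta$-normal $\PV$-term whose free variables are among $G$ and word variables $\vec y$. For every $r\geq1$ there are $s\geq r$ and an algorithm with the following property. For all large $N$ and all words $\vec w$ of length at most $N^r$, the value $M(G_N,\vec w)$ has length at most $N^s$, and the algorithm computes it from $N,u_0,\dots,u_s,\vec w$.
\end{lemma}

\begin{proof}
We use induction on $M$, for all $r$ at once. Note that $s$ may always be increased. The case of a variable is trivial. If $M$ is a polynomial-time constant applied to arguments, we compose the algorithms and increase $s$ to cover the polynomial growth. Two cases remain.

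Let $M=\mathrm{rec}\,(\lambda c\,t.\,M_0)\,M_1\,M_2\,M_3$. The induction hypothesis gives a common $s_1\geq r$ for $M_1,M_2,M_3$. Every argument passed to the step function, and the final result, has length at most $N^{s_1}$. Apply the induction hypothesis to $M_0$ with $s_1$ in place of $r$. This gives one $s$ and one algorithm that serve for all steps of the recursion.

Let $M=G\,(\lambda y.\,M_0)$. Apply the induction hypothesis to $M_0$ and $r$, obtaining $s_0\geq r$. Since $N\leq N^r$, the table of $f=\lambda y.\,M_0(G_N,\vec w,y)$ is computable from $N,u_0,\dots,u_{s_0},\vec w$. Suppose that it is the table of $\hat u_i$ for some $i>s_0$. Then $u_i$ can be recovered from the same data, so
\[
\mathrm{KC}(u_i\mid N,u_0,\dots,u_{i-1})\leq c\,N^r
\]
for a constant $c$ independent of $N$, $i$ and $\vec w$. As $i\geq r+1$, this contradicts~\eqref{eq:KC} once $N>c$. For large $N$, we can therefore compute $G_N(f)$ by comparing the table with those of $\hat u_0,\dots,\hat u_{s_0}$. The result is one of $\varepsilon,u_1,\dots,u_{s_0+1}$. Take $s=s_0+1$.
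\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
It remains to show that $\Psi\notin\BFF$. Suppose that an $\eta$-long normal term $\lambda G\,x.\,M$ denotes $\Psi$. Lemma~\ref{lem:lower}, with $r=1$, gives a fixed $s$ such that $|\Psi(G_N,1^{k_N})|\leq N^s$ for all large $N$. This contradicts~\eqref{eq:growth}, because $k_N\to\infty$.
\end{proof}

\begin{remark}
The evident length of an order-two input is
\[
|G|(\ell)=\sup\{\,|G(f)| : |f|\leq\ell\,\}.
\]
It is finite for continuous $G$, by compactness. Put $m=|G|(\lambda n.\,1)$. The program above computes $\Psi(G,x)$ in $O((|x|+1)(m+1)^2)$ steps, on terms of size $O(|x|+m+1)$. Each function that it passes to $G$ answers an argument $y$ in at most $|y|+1$ steps, without calling any oracle. So a running time polynomial in these lengths does not imply membership in $\BFF$. In this sense Theorem~\ref{thm:KC} does not extend to order three, even for continuous inputs.
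\end{remark}

\section{Conclusion}

Polynomially bounded cost--size interpretations characterize the basic feasible functionals at every finite type, provided that closures passed to oracles are interpreted by polynomials that account for the data they capture. Without this subterm condition, the characterization fails at order three.

Two questions remain open. Our soundness proof uses that exported symbols are interpreted by polynomials, and we do not know whether polynomial upper bounds would suffice in (P3). We also do not know a function algebra for the strictly larger class defined by (P1)--(P3).

\end{document}
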